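\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\0}{\mathbf 0}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tV}{\widetilde V}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\title{Milnor Equisingularity and the Multiplicity of the Critical Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an analytic germ on $\C^{n+1}$ whose critical locus has dimension $s\geq1$. L\^e and Massey showed that the Betti number $\tilde b_{n-s}$ of the Milnor fiber is smaller than the L\^e number $\lambda^s$, unless $f$ is a $\mu$-constant family over a smooth base. We prove that the difference is then at least one third of the multiplicity of the critical locus. Nothing is assumed about the dimensions or the transversal singularities, and the constant $1/3$ is optimal. In fixed codimension, the constant improves to $1$ as the multiplicity tends to infinity.
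\end{abstract}

\section{Introduction}

Let $f:(\C^{n+1},\0)\to(\C,0)$ be a non-zero analytic germ, with Milnor fiber $F_f$, and suppose that $s:=\dim_\0\Sigma f\geq 1$. The first reduced Betti number of $F_f$ which can be non-zero is $\tilde b_{n-s}$. Let $\nu$ run through the $s$-dimensional components of $\Sigma f$, let $\mu_\nu$ be the Milnor number of the generic transversal singularity along $\nu$, and put
$$
r:=\sum_\nu\mult_\0\nu,\qquad
\lambda^s_f:=\sum_\nu\mu_\nu\mult_\0\nu,\qquad
\delta_f:=\lambda^s_f-\tilde b_{n-s}.
$$
Thus $r$ is the multiplicity of the reduced critical locus, and $\lambda^s_f$ is the generic top L\^e number. One has $\delta_f\geq0$ by \cite{lecycles}.

The germ $f$ is called \emph{Milnor equisingular} if $\Sigma f$ is smooth and the transversal slices form a $\mu$-constant family of isolated singularities. By the Main Theorem of L\^e and Massey \cite[Theorem 5.3]{LM}, $\delta_f\geq1$ for every other germ.

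Other known bounds involve the vertical monodromies. Siersma \cite{siersma}, for $s=1$, and Maxim, P\u aunescu and Tib\u ar \cite{MPT}, for all $s$, embed $\widetilde H^{n-s}(F_f)$ in the sum of their invariant subspaces. This gives $\tilde b_{n-s}\leq\sum\mu_\nu$, but the embedding yields only $\delta_f\geq0$ when the components are smooth and the vertical monodromies are trivial. For $s=1$, Massey's trace formula \cite{traces} gives $\delta_f+\tilde b_n\geq r-1$, which does not bound $\delta_f$ itself; it is combined with the L\^e--Massey theorem in \cite{small} to treat small L\^e numbers. We know of no earlier general bound which forces $\delta_f$ to grow with $r$.

\medskip
\noindent{\bf Main Theorem} (Theorem \ref{thm:main}). {\it If $f$ is not Milnor equisingular, then
$$\tilde b_{n-s}\ \leq\ \lambda^s_f-\frac r3\ =\ \sum_\nu\Big(\mu_\nu-\frac13\Big)\mult_\0\nu .$$}

Equality holds for $f=xyz$, so the constant cannot be increased. It can be improved when $f$ or $\Sigma f$ has large multiplicity.

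\medskip
\noindent{\bf Theorem} (Theorem \ref{thm:large}). {\it Let $\kappa:=n+1-s$, let $d:=\mult_\0f$, and let $\alpha_\nu$ be the least spectral number of the transversal singularity along $\nu$. Then, for every integer $m\geq1$,
$$
\delta_f\geq\sum_\nu\max\Big\{0,\,1-\frac{\kappa}{d\alpha_\nu}\Big\}\mult_\0\nu
\qquad\text{and}\qquad
(\kappa+m)\,\delta_f\geq mr-\binom{\kappa+m}{\kappa+1}.
$$
In particular, $\tilde b_{n-s}\leq2\lambda^s_f/d$ if all transversal types are $A_1$, and $\delta_f\geq r-O(r^{\kappa/(\kappa+1)})$ in general, with a constant depending only on $\kappa$.}
\medskip

The proofs reduce to $s=1$, where $r$ singular points of a slice collide. Hodge theory attaches to each function a vector of periods at these points, whose poles lie in a fixed space of dimension $\delta_f$. We bound this dimension from below in two ways. The values of functions at the points give a good bound when the transversal Hessians have large rank. Their first derivatives give a good bound when the Hessians have large corank.

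The first count is a local analogue of the classical relation, for homogeneous $f$, between the Milnor fiber and linear systems through the singular points; see \cite{DSt,DSa}. Macaulay's theorem was applied to such linear systems by Kloosterman \cite{kloosterman}. An early algebraic treatment of the Betti numbers for transversal type $A_1$ is due to van Straten \cite{vanstraten}.

The last section shows that the multiplicity $r$ cannot be replaced by any fixed fraction of $\lambda^s_f$.

\section{Known Results}\label{sec:known}

We normalize the spectrum of an isolated singularity in $n$ variables to lie in $(0,n)$; see \cite{AGV,SS}. It is symmetric about $n/2$, and its least element $\alpha$ has multiplicity one. For $A_1$ one has $\alpha=n/2$. If the Hessian has corank $k\geq1$, then the Sebastiani--Thom theorem gives
\begin{equation}\label{eq:corank}
(n-k)/2<\alpha<n/2 .
\end{equation}

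\begin{lem}\label{lem:second}
If $\alpha\leq(n-1)/2$, then some spectral number lies in $(\alpha,n/2)$.
\end{lem}
\begin{proof}
Otherwise all but two eigenvalues of the monodromy equal $(-1)^n$. The trace is $\pm1$ by \cite{acampo}, so $\mu\leq5$. The singularity is then simple, and simple singularities have $\alpha>(n-1)/2$.
\end{proof}

Next we recall Saito's microlocal $V$-filtration \cite{micro}, \cite[\S\S1.1, 1.5, 2.1]{MSS}. Make $\cO[u,u^{-1}]$ a $\cD$-module by letting a vector field $\xi$ act as
$$\xi\cdot(\phi u^i)=\xi(\phi)u^i-\xi(f)\phi u^{i-1},$$
and put $F_p:=u^{-p}\cO[u]$. There is a decreasing, discrete, rationally indexed filtration $V$ by $\cD$-submodules, with $uV^\beta=V^{\beta+1}$ and $F_0\subseteq V^0$. There is also a $\cD$-linear operator $\theta$, preserving $V$, such that $\theta-\beta$ is nilpotent on $M^\beta:=V^\beta/V^{>\beta}$. The ideal $\tV^\beta=\tV^\beta(f)$ is the image of $F_0\cap V^\beta$ in $F_0/F_{-1}=\cO$. We use the following facts.

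\begin{itemize}
\item[(V1)] Up to a shift of $F$, the pair $(M^\beta,F)$ is the $e^{-2\pi i\beta}$-part of the mixed Hodge module of vanishing cycles of $f$. Hence a function vanishing on $\Sigma f$ maps $F_pM^\beta$ into $F_{p-1}M^\beta$ \cite[3.2.6]{MHP}.
\item[(V2)] For $0\leq\gamma<1$ and an integer $p\geq0$, the ideal $\tV^{p+\gamma}$ consists of the coefficients of $u^{-p}$ in $F_pV^\gamma\mathcal B_f$. Here $\mathcal B_f=\cO[u^{-1}]$ is the direct image of $\cO$ under the graph embedding, with its Kashiwara--Malgrange filtration.
\item[(V3)] If $Y$ is a submanifold on which $f$ is not identically zero, then $\tV^\beta(f_{|Y})\subseteq\tV^\beta(f)\,\cO_Y$. This is the restriction theorem of Schnell and Yang \cite[\S1.1]{SY}, applied repeatedly.
\item[(V4)] For $z_1^k+\dots+z_m^k$, the ideal $\tV^\beta$ is generated by the monomials $z^e$ with $\sum_i\big(e_i+1+\lfloor e_i/(k-1)\rfloor\big)\geq k\beta$ \cite[Theorem 2.2, Examples 2.6]{MSS}.
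\end{itemize}

Finally, we need a linear form of Macaulay's theorem.

\begin{lem}\label{lem:mac}
Let $h$ be the Hilbert function of a graded quotient of a polynomial ring, and let $l\geq1$. Suppose that $h_1\leq e$, or that $l\geq2$ and $h_{l-1}\leq\binom{e+l-2}{l-1}$. Then $l\,h_l\leq(e+l-1)h_{l-1}$.
\end{lem}
\begin{proof}
We may assume that the ring is a monomial quotient of $\C[x_1,\dots,x_e]$. In the first case, pass to an initial ideal. In the second, Macaulay's theorem \cite[\S4.2]{BH} says that the largest $h_l$ compatible with $h_{l-1}$ is attained by such a quotient. Now $l\,h_l$ is the sum of all exponents of the surviving monomials of degree $l$. Each positive exponent has the form $v_a+1$, where $x^vx_a$ survives, and then so does $x^v$. Since $\sum_a(v_a+1)=e+l-1$, the result follows.
\end{proof}

\section{Orders of Vanishing}

We write $J(f)$ for the Jacobian ideal, and $\fm$ for the maximal ideal of the local ring at hand. By convention $\fm^j$ is the whole ring for $j\leq0$.

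\begin{prop}\label{prop:order}
Give the coordinates $x_a$ positive integer weights $w_a$, and suppose that $f$ has weighted order at least $D>0$. Then, for $\beta>0$, every element of $\tV^\beta$ is congruent modulo $J(f)$ to a germ of weighted order at least $D\beta-\sum w_a$.
\end{prop}
\begin{proof}
For $k\geq2$, let $\rho:Y\to\C^{n+1}$ be the finite map $x_a=y_a^{kw_a}$. We first show that
\begin{equation}\label{eq:trace}
\tV^\beta(f)\,dx\ \subseteq\ J(f)\,dx+\Tr\big(\tV^\beta(f\circ\rho)\,dy\big).
\end{equation}
Write $\beta=p+\gamma$ as in (V2), and use right $\cD$-modules. The direct image of $\omega_Y\otimes\mathcal B_{f\circ\rho}$ is computed by a complex whose last term is $\rho_*(\omega_Y\otimes\mathcal B_{f\circ\rho})\otimes_\cO\cD$. By Saito's direct image theorem \cite[3.3.17, 5.3.1]{MHP}, this complex is bistrict for $F$ and $V$, and induces the Hodge and Kashiwara--Malgrange filtrations on its cohomology. The trace $\rho_+\omega_Y\to\omega$ is a surjection of polarizable Hodge modules of the same weight, so it splits. Therefore $F_pV^\gamma(\omega\otimes\mathcal B_f)$ is spanned by the elements $\Tr(\sigma)\partial^v$, with $\sigma\in F_{p-|v|}V^\gamma$. When $v\neq0$, the coefficient of $u^{-p}$ in such an element lies in $J(f)\,dx$. This proves \eqref{eq:trace}.

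Every germ is a sum of two units. So $f$ is a finite sum, of $m$ terms say, each a unit times a monomial of weight at least $D$. Taking $k$-th roots of the units, we get
$$f\circ\rho=h_1^k+\dots+h_m^k,\qquad \operatorname{ord}h_i\geq D,$$
with $m$ independent of $k$. Thus $f\circ\rho$ is the restriction of $\sum z_i^k$ to the graph of $(h_1,\dots,h_m)$. The monomials in (V4) have degree at least $k\beta-\beta-m$. By (V3), the elements of $\tV^\beta(f\circ\rho)$ have order at least $D(k\beta-\beta-m)$.

Let $\phi\,dx=\Tr(\psi\,dy)$ with $\psi\in\tV^\beta(f\circ\rho)$. Then $\rho^*(\phi\,dx)$ is the sum of the Galois conjugates of $\psi\,dy$. Hence every monomial $x^e$ of $\phi$ satisfies $k\sum w_a(e_a+1)\geq D(k\beta-\beta-m)$. Weights are integers, so for large $k$ this gives $\sum w_a(e_a+1)\geq D\beta$.
\end{proof}

\section{Periods along the Critical Curve}\label{sec:periods}

Suppose that $s=1$. Write $f=f(t,x)$, with $x\in\C^n$ and $t$ a generic linear form, and suppose that $f(0,x)$ has order at least $d$. For small $t\neq0$, the slice has $r$ singular points on $V(f)$. Let $\mu_i$, $k_i$ and $\alpha_i$ be their Milnor numbers, coranks and least spectral numbers. Put
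$$j_\alpha:=\lceil d\alpha-n\rceil .$$

Replacing $f$ by $f(t^E,x)$ does not change these data. It does not decrease $\tilde b_{n-1}$, because the old Milnor fiber is a quotient of the new one by a finite group. For $E$ sufficiently large and divisible, the new germ has the following properties.
\begin{itemize}
\item $\Sigma f$ is a union of $r$ distinct graphs $\nu_i=\{x=p_i(t)\}$, with ideals $I_i$.
\item The vertical monodromies are unipotent.
\item For each $\alpha\in\{\alpha_1,\dots,\alpha_r\}$,
\begin{equation}\label{eq:order}
\tV^\alpha\subseteq J(f)+(t)+\fm^{j_\alpha}.
\end{equation}
\end{itemize}
To see the last one, apply Proposition \ref{prop:order} with weight $d$ for $t$, weight $E$ for each $x_a$, and $D=dE$. On $t=0$ it gives order at least $d\alpha-n-d/E$, and so at least $j_\alpha$ for large $E$.

We call such a germ \emph{prepared}, and \emph{we assume that $f$ is prepared in this section and the next}. Let $\cO:=\C\{t,x\}$, $R:=\C\{t\}$ and $R_t:=R[1/t]$.

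\begin{prop}\label{prop:periods}
There are graded vector spaces $H_i=\bigoplus_\beta H_i^\beta$, where $\dim H_i^\beta$ is the multiplicity of $\beta$ in the spectrum along $\nu_i$, a graded subspace $P$ of $H:=\bigoplus_iH_i$, and $R$-linear maps $\pi_i^\beta:\cO\to H_i^\beta\otimes R_t$, with the following properties. Put $q_\beta:=\dim P^\beta$ and $q:=\sum_{\beta<n/2}q_\beta$.
\begin{itemize}
\item[a)] $\delta_f=\dim P\geq q_{n/2}+2q$.
\item[b)] $(\pi_i^\beta\phi)_i\in H^\beta\otimes R+P^\beta\otimes R_t$ for all $\phi\in\cO$.
\item[c)] For each $h\in H^\beta\otimes R$, there is $\phi\in\tV^\beta$ such that $\pi_i^\beta\phi=h_i$ for all $i$ with $\beta<\alpha_i+1$. For these $i$, the map $\pi_i^\beta$ kills $\tV^{>\beta}$.
\item[d)] $\pi_i^{\alpha_i}$ is a non-zero multiple of $\phi\mapsto\phi(t,p_i(t))$.
\item[e)] If $\xi\in R_t^n$ lies in the kernel of the transversal Hessian along $\nu_i$, then $\phi\mapsto\sum_a\xi_a\frac{\partial\phi}{\partial x_a}(t,p_i(t))$ is an $R_t$-linear combination of the components of the $\pi_i^\beta$ with $\beta<\alpha_i+1$.
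\item[f)] If $k_i\geq1$ and $\beta$ is the second smallest spectral number along $\nu_i$, then $\beta<\alpha_i+1$ and $\pi_i^\beta$ kills $I_i^2$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Construction.} As $t$ is finite on $\Sigma f$, the direct image of the vanishing cycles under $t$ is a mixed Hodge module on a disk \cite{MHM}. The stalk at $0$ of its $e^{-2\pi i\beta}$-part is
$$Q^\beta:=M^\beta_\0\Big/\sum_a\partial_{x_a}M^\beta_\0,$$
with the quotient filtration $F$. Away from $0$, this Hodge module is the direct sum over $i$ of the variations of mixed Hodge structure of the transversal singularities. The rank of $\gr^F_0$ on the $i$-th summand of $Q^\beta$ is the multiplicity of $\beta$ in the spectrum.

Let $H=\bigoplus H_i$ be the limit mixed Hodge structure at $t=0$, and let $P\subseteq H$ be the image of the variation morphism for $t$. Using Deligne's splitting, let $H^\beta$ be the $e^{-2\pi i\beta}$-part of $\bigoplus_{p'}I^{p,p'}$, where $p=\lfloor n-\beta\rfloor$. The splitting is functorial, so $P$ and the $H_i$ are graded.

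Write $H_{[\beta]}$ for the sum of the $H^\gamma$ with $\gamma\in\beta+\Z$, and define $P_{[\beta]}$ likewise. By unipotence, $Q^\beta[1/t]=H_{[\beta]}\otimes R_t$, with $t\partial_t$ acting nilpotently on $H_{[\beta]}$. The canonical lattice $H_{[\beta]}\otimes R$ is a submodule of $Q^\beta$. Its intersection with $F_0Q^\beta$ is a subbundle, compatible with the sum over $i$, whose fiber at $0$ is $H^\beta\oplus H^{\beta-1}\oplus\cdots$.

The generalized eigenspaces of $\theta$ split $V^0/V^{>\beta}$, and so give a $\cD$-linear projection $V^0\to M^\beta$. Define $\pi_i^\beta$ on $V^0\supseteq\cO[u]$ as the composition
$$V^0\longrightarrow M^\beta\longrightarrow Q^\beta\longrightarrow H_{[\beta]}\otimes R_t\longrightarrow H_i^\beta\otimes R_t .$$

a) The kernel of the canonical morphism on $H$ is $\widetilde H^{n-1}(F_f;\C)$. The vanishing cycles are self-dual, so the canonical and variation morphisms have equal rank. Thus $\dim P=\delta_f$.

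Pass to the graded space $\gr H$ for two filtrations: the weight filtration of $H$, and the one induced by the weight filtration of the vanishing cycles. The logarithms of the unipotent Milnor and vertical monodromies act on $\gr H$ as two commuting Lefschetz operators. Their sum $N$ is therefore a Lefschetz operator for the weight $w$, measured from $n$ on the eigenvalue $1$ part and from $n-1$ on the rest. The subspace $\gr P$ is bigraded by $(\beta,w)$, and is stable under $N$ and complex conjugation. These send $(\beta,w)$ to $(\beta+1,w-2)$ and to $(n-\beta-w,w)$, respectively.

Choose a basis of $\gr P$ made of homogeneous Jordan chains $v,Nv,\dots,N^{m-1}v$. If $v$ has bidegree $(\beta,w)$, then $N^mv=0$ forces $w\leq m-1$. Match $N^lv$, of degree $\beta+l$, with $N^{m-1-l}\bar v$, whose degree is
$$n-\beta-w+m-1-l\ \geq\ n-(\beta+l).$$
The conjugate vectors also form a basis. Hence $\sum_{\beta>n/2}q_\beta\geq q$, which proves a).

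b) The image of $Q^\beta$ in $Q^\beta[1/t]$ is generated under $\partial_t$ by $H_{[\beta]}\otimes R+t^{-1}P_{[\beta]}$, because the variation morphism is multiplication by $t$. As $t\partial_tH\subseteq P$, this image lies in $H_{[\beta]}\otimes R+P_{[\beta]}\otimes R_t$.

c) Along $\nu_i-\{\0\}$ we have $F_0M^\gamma=0$ for $\gamma<\alpha_i$. Consequently
\begin{equation}\label{eq:generic}
1\in V^{\alpha_i}- V^{>\alpha_i}\quad\text{and}\quad u\cO[u]\subseteq V^{\alpha_i+1}\qquad\text{along }\nu_i-\{\0\}.
\end{equation}
So, for $\beta<\alpha_i+1$, the map $\pi_i^\beta$ kills $u\cO[u]$, and hence kills $\tV^{>\beta}$. By Nakayama's lemma, $h$ is the $H^\beta$-component of an element of $F_0Q^\beta$. Lift this element to $F_0\cap V^\beta$, and take for $\phi$ the coefficient of $u^0$.

d) Work along $\nu_i-\{\0\}$, with $\beta<\alpha_i+1$. By \eqref{eq:generic}, $\tV^\beta=\cO\cap V^\beta$, and $\tV^\beta/\tV^{>\beta}=F_0M^\beta$ with $F_{-1}M^\beta=0$. This lowest Hodge piece is unchanged by the direct image, so $\pi_i^\beta$ is injective on it. By induction, for $\gamma\leq\alpha_i+1$,
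\begin{equation}\label{eq:kernel}
\pi_i^\beta\phi=0\text{ for all }\beta<\gamma\quad\Longleftrightarrow\quad\phi\in V^\gamma\text{ along }\nu_i-\{\0\}.
\end{equation}
By (V1), $I_i\tV^\beta\subseteq\tV^{>\beta}$ there. Thus $\tV^{>\alpha_i}=I_i$ along $\nu_i-\{\0\}$, and d) follows.

e) Clear denominators, and view $\xi$ as a vector field; then $\xi(f)\in I_i^2$. By \eqref{eq:kernel}, it suffices to prove that $\xi(\phi)\in I_i$ whenever $\phi\in V^{\alpha_i+1}$ along $\nu_i-\{\0\}$. For such $\phi$ we have
$$\xi(\phi)-\xi(f)\phi u^{-1}\in V^{\alpha_i+1}\qquad\text{and}\qquad\phi u^{-1}\in F_1\cap V^{\alpha_i}.$$
By (V1), $I_i^2F_1M^{\alpha_i}\subseteq F_{-1}M^{\alpha_i}=0$. Therefore $\xi(\phi)\in V^{>\alpha_i}$, that is, $\xi(\phi)\in I_i$.

f) A non-zero derivative is not a multiple of evaluation, so d) and e) give $\beta<\alpha_i+1$. Along $\nu_i-\{\0\}$ we have $\tV^\beta=I_i$, and so $I_i^2\subseteq\tV^{>\beta}$.
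\end{proof}

\section{Values and Derivatives}\label{sec:count}

Call $\alpha$ a \emph{level} if $Z_\alpha:=\{i:\alpha_i=\alpha\}$ is non-empty, and put $r_\alpha:=|Z_\alpha|$. Let $A_\alpha$ be the local ring of the reduced curve $\bigcup_{i\in Z_\alpha}\nu_i$. Then $B_\alpha:=A_\alpha/tA_\alpha$ is a quotient of $\C\{x\}$ of dimension $r_\alpha$.

By Proposition \ref{prop:periods} d), the $\pi_i^\alpha$ embed $A_\alpha$ in $\bigoplus_{i\in Z_\alpha}H_i^\alpha\otimes R_t$. By c), the image contains $L_\alpha:=\bigoplus_{i\in Z_\alpha}H_i^\alpha\otimes R$. Let $C_\alpha$ be the image of $L_\alpha$ in $B_\alpha$, and put
$$g_\alpha:=\dim B_\alpha/C_\alpha,\qquad c_{\alpha,l}:=\dim\,(C_\alpha\cap\fm^l)/(C_\alpha\cap\fm^{l+1}).$$

\begin{lem}\label{lem:socle}
We have $\fm C_\alpha=0$, $\ g_\alpha\leq q_\alpha$, and $C_\alpha\subseteq\fm^{j_\alpha}$. Moreover, for every $m\geq0$,
\begin{equation}\label{eq:indep}
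\sum_\alpha\sum_{l\leq m}c_{\alpha,l}\leq\binom{n+m}{n}.
\end{equation}
\end{lem}
\begin{proof}
As $p_i(0)=0$, we have $x_aL_\alpha\subseteq tL_\alpha$, so $\fm C_\alpha=0$. By Proposition \ref{prop:periods} b), $A_\alpha/L_\alpha$ embeds in $(R_t/R)^{q_\alpha}$. It therefore needs at most $q_\alpha$ generators over $R$, which says that $g_\alpha\leq q_\alpha$.

By c), $C_\alpha$ lies in the image of $\tV^\alpha$, while $\tV^{>\alpha}$ maps to zero in $B_\alpha$. Since $J(f)$ also maps to zero, \eqref{eq:order} gives $C_\alpha\subseteq\fm^{j_\alpha}$. Finally, filter $\C\{x\}/\fm^{m+1}$ by the images of the $\tV^\beta$. Then $C_\alpha/(C_\alpha\cap\fm^{m+1})$ is a subquotient of the graded piece of index $\alpha$, and \eqref{eq:indep} follows.
\end{proof}

Two special cases will recur.
\begin{itemize}
\item[(S0)] If $g_\alpha=0$, then $r_\alpha=c_{\alpha,0}=1$ and $j_\alpha\leq0$. By \eqref{eq:indep}, there is at most one such level.
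\item[(S1)] If $g_\alpha\leq1$, then $\fm^2B_\alpha=0$ and $r_\alpha\leq n+1$. If also $r_\alpha\geq2$, then $j_\alpha\leq1$.
\end{itemize}

\begin{lem}\label{lem:artin}
Let $B$ be a local Artinian $\C$-algebra of embedding dimension $e$, and let $C$ be an ideal of codimension $g$ with $\fm C=0$. Define $c_l$ as above.
\begin{itemize}
\item[a)] $\sum_l l\,c_l\leq eg$. In particular, if $C\subseteq\fm^j$ with $j\geq0$, then $j\dim B\leq(e+j)g$.
\item[b)] If $g\geq1$, then $\dim B\leq1+e+\binom g2\leq c_1+\binom{g+1}2$.
\item[c)] If $C\subseteq\fm^j$ with $j\geq2$, and $g\leq\binom{3j-1}{j-1}$, then $\dim B\leq3g$.
\end{itemize}
\end{lem}
\begin{proof}
Let $h$ be the Hilbert function of $\gr_\fm B$ and put $h'_l:=h_l-c_l$, so that $\sum h'_l=g$. The initial forms of $C$ lie in the socle. Dividing by those of degree $l-1$ replaces $h_{l-1}$ by $h'_{l-1}$ and leaves $h_l$ unchanged. So Lemma \ref{lem:mac} applies to the pair $(h'_{l-1},h_l)$.

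a) Sum the inequalities $l\,h_l\leq(e+l-1)h'_{l-1}$ over $l\geq1$.

b) For $l\geq2$, use Lemma \ref{lem:mac} with $h'_{l-1}$ variables to get $h_l\leq\binom{h'_{l-1}+1}2$. Since $\sum_{l\geq1}h'_l=g-1$, we obtain $\sum_{l\geq2}h_l\leq\binom g2$. Also $1+e\leq g+c_1$.

c) For $l>j$, use Lemma \ref{lem:mac} with $2l+1$ variables to get $h_l\leq3h'_{l-1}$. The same lemma, applied in degree $j$ to the polynomial ring $(\gr_\fm B)[z]$, gives $h_0+\dots+h_j\leq3(h'_0+\dots+h'_{j-1})$. Add these inequalities.
\end{proof}

\begin{lem}\label{lem:values}
For any set of levels and any $m\geq1$, the sums over this set satisfy
$$m\sum r_\alpha\leq(n+m)\sum q_\alpha+\binom{n+m}{n+1}.$$
\end{lem}
\begin{proof}
By Lemma \ref{lem:artin} a) and \eqref{eq:indep},
$$n\sum g_\alpha\geq\sum_{\alpha,l}l\,c_{\alpha,l}\geq m\sum_{\alpha,l}c_{\alpha,l}-\sum_{m'<m}\sum_\alpha\sum_{l\leq m'}c_{\alpha,l}\geq m\sum(r_\alpha-g_\alpha)-\binom{n+m}{n+1}.\qedhere$$
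\end{proof}

We turn to derivatives. Let
$$\Lambda_i:=\bigoplus_{\beta<\min\{\alpha_i+1,\,n/2\}}(H_i^\beta)^*\otimes R,\qquad\Lambda:=\bigoplus_i\Lambda_i .$$
Through the $\pi_i^\beta$, each $\eta\in\Lambda$ defines a map $\cO\to R_t$. Let $K\subseteq\Lambda$ be the annihilator of $P$. It is a graded direct summand, of corank at most $q_\beta$ in degree $\beta$, and so of total corank at most $q$.

By Proposition \ref{prop:periods} b), each $\eta\in K$ maps $\cO$ to $R$. Reducing modulo $t$ gives a linear form on $\C\{x\}$, the \emph{limit} of $\eta$. It kills a power of $\fm$, because $\eta$ kills a power of $\bigcap I_i$.

\emph{The limit map is injective on $K/tK$.} Indeed, let $\eta\in K$ be non-zero with constant coefficients, and let $\eta^\beta$ be its non-zero component of highest degree. Choose $h\in H^\beta$ with $\eta^\beta(h)=1$. The function $\phi$ given by Proposition \ref{prop:periods} c) then has $\eta(\phi)=1$.

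\begin{lem}\label{lem:euler}
$\displaystyle\sum_{\alpha_i\leq n/2-1}k_i\ \leq\ (n+1)q+n$.
\end{lem}
\begin{proof}
For $\alpha_i\leq n/2-1$, let $S_i\subseteq\Lambda_i$ consist of the elements which act as a derivative along $\nu_i$ in a direction in the kernel of the Hessian. By Proposition \ref{prop:periods} e), $S_i$ is a saturated submodule of rank at least $k_i$. Let $\bar x_a$ be the endomorphism of $\Lambda$ which multiplies $\Lambda_i$ by the $a$-th coordinate of $p_i(t)$. Put
$$G:=\Big\{\eta\in\bigoplus S_i\ :\ \eta,\ \bar x_1\eta,\ \dots,\ \bar x_n\eta\in K\Big\}.$$
This module is saturated, of rank at least $\sum k_i-(n+1)q$.

Let $\eta\in G$, say $\eta(\phi)=\sum_{i,a}\xi_{i,a}\,\partial_a\phi(p_i)$. The Leibniz rule gives
$$\eta(x_a\psi)=\sum_i\xi_{i,a}\psi(p_i)+(\bar x_a\eta)(\psi).$$
Take $\psi=\partial_a\phi$, where $\phi\in\C[x]$ is homogeneous of degree $l$, and sum over $a$. By Euler's identity,
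$$(l-1)\,\eta(\phi)=\sum_a(\bar x_a\eta)(\partial_a\phi).$$
The right side lies in $tR$, since $\bar x_a\eta\in K\cap t\Lambda=tK$. So the limit of $\eta$ kills all forms of degree other than $1$. As the limit map is injective on $G/tG$, the rank of $G$ is at most $n$.
\end{proof}

\begin{lem}\label{lem:single}
Let $\alpha<n/2$ be a level with $q_\alpha=1$. Suppose that, for each $i\in Z_\alpha$, the part $\Lambda_i^{>\alpha}$ of degree greater than $\alpha$ contains $k$ independent elements which kill $I_i^2$. Then $r_\alpha(k-q+2)\leq n+2$.
\end{lem}
\begin{proof}
For each $i\in Z_\alpha$, the elements of $K\cap\Lambda_i^{>\alpha}$ which kill $I_i^2$ form a module of rank at least $k-(q-1)$. Their limits kill $\fm^2$. The module $K\cap\bigoplus_{i\in Z_\alpha}\Lambda_i^\alpha$ has rank at least $r_\alpha-1$. Its limits factor through $B_\alpha$, so they kill $\fm^2$ by (S1). The direct sum of all these modules is saturated. Hence $r_\alpha(k-q+1)+r_\alpha-1\leq n+1$.
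\end{proof}

\section{The Main Theorem}

We first count the branches whose transversal type is not $A_1$.

\begin{prop}\label{prop:nonnodal}
Suppose that $f$ is prepared with $d=3$, and let $r':=\sum_{\alpha<n/2}r_\alpha$. If $q\geq1$, then $r'\leq6q$.
\end{prop}
\begin{proof}
In this proof all levels are less than $n/2$.

\smallskip
\noindent\emph{Case 1: $n\leq9$.}
If $q\geq11$, Lemma \ref{lem:values} with $m=2$ gives $2r'\leq11(q+1)\leq12q$.

Let $2\leq q\leq10$. We claim that $r'\leq n+2+\binom q2$. If at most one level has $g_\alpha\geq1$, this follows from (S0) and the first bound in Lemma \ref{lem:artin} b). Otherwise, the second bound there, (S0) and \eqref{eq:indep} give
$$r'\leq n+1+\sum_\alpha\binom{g_\alpha+1}2\leq n+2+\binom q2 .$$
This proves the claim, and $11+\binom q2\leq6q$ in the present range.

Let $q=1$, and suppose that $r'\geq7$. By (S0), there is a level $\alpha$ with $q_\alpha=1$ and $r_\alpha\geq6$. By (S1), $n\geq5$ and $\alpha\leq(n+1)/3\leq(n-1)/2$. Lemma \ref{lem:second} and Proposition \ref{prop:periods} f) allow us to apply Lemma \ref{lem:single} with $k=1$. It gives $12\leq2r_\alpha\leq n+2\leq11$, a contradiction.

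\smallskip
For $n\geq10$, put $j:=\lceil(n-5)/2\rceil$. Then $j\geq3$ and $n\leq2j+5$.

\smallskip
\noindent\emph{Case 2: $n\geq10$ and $q>\binom{3j-1}{j-1}$.}
We have
$$\binom{3j+5}{j-1}\Big/\binom{3j-1}{j-1}=\prod_{l=0}^5\frac{3j+l}{2j+1+l}\leq3j-5 .$$
Indeed, the quotient is $91/28$, $680/165$ and $4845/1001$ for $j=3,4,5$, and it is always less than $(3/2)^6<13$. Lemma \ref{lem:values} with $m=j$ now gives
$$jr'\leq(3j+5)q+\binom{3j+5}{j-1}\leq6jq .$$

\noindent\emph{Case 3: $n\geq10$ and $q\leq\binom{3j-1}{j-1}$.}
A level $\alpha>n/2-1$ has $j_\alpha\geq j$, so $r_\alpha\leq3q_\alpha$ by Lemma \ref{lem:artin} c). Call the other levels \emph{low}, and let $r_{\rm low}$ and $q_{\rm low}$ be the sums of $r_\alpha$ and $q_\alpha$ over them. It is enough to prove that
\begin{equation}\label{eq:goal}
r_{\rm low}\leq3q+3q_{\rm low}.
\end{equation}
For $i\in Z_\alpha$, \eqref{eq:corank} gives $k_i>n-2\alpha\geq(n-2j_\alpha)/3$. Thus
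\begin{equation}\label{eq:k}
3k_i\geq n+1-2j_\alpha .
\end{equation}

If $q_{\rm low}=0$, then $r_{\rm low}\leq1$ by (S0), and \eqref{eq:goal} holds.

Let $q_{\rm low}=1$, and suppose that \eqref{eq:goal} fails. By (S0), some low level has $q_\alpha=1$ and $r_\alpha\geq3q+3$. By (S1), $3q+3\leq n+1$ and $j_\alpha\leq1$. Put $k:=\lceil(n-1)/3\rceil$; then $k>q$, and $k_i\geq k$ on $Z_\alpha$ by \eqref{eq:k}. Take the derivatives in Proposition \ref{prop:periods} e), clear denominators, and discard their components of degree $\alpha$, which are multiples of evaluation. This verifies the hypothesis of Lemma \ref{lem:single}, so
$$3(q+1)(k-q+2)\leq n+2\leq3(k+1).$$
But $(q+1)(k-q+2)\geq k+2$, a contradiction.

Finally, let $q_{\rm low}\geq2$. For a low level, put $\sigma_\alpha:=3q_\alpha-2j_\alpha r_\alpha/(n+1)$. Lemma \ref{lem:euler} and \eqref{eq:k} give
$$r_{\rm low}<3q+3q_{\rm low}+3-\sum\sigma_\alpha .$$
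So \eqref{eq:goal} follows once we know that $\sigma_\alpha\geq\min\{q_\alpha,2\}$ for every low level. This is clear if $j_\alpha\leq0$. If $j_\alpha=1$, Lemma \ref{lem:artin} a) gives $r_\alpha\leq(n+1)q_\alpha$, so $\sigma_\alpha\geq q_\alpha$. If $j_\alpha\geq2$, let $e\leq n$ be the embedding dimension of $B_\alpha$. Then $q_\alpha\geq g_\alpha\geq e+1$, and $2j_\alpha\leq n-5$ because $\alpha$ is low. By Lemma \ref{lem:artin} a),
$$(n+1)\sigma_\alpha\geq q_\alpha(3n+3-2e-2j_\alpha)\geq(e+1)(2n+8-2e)\geq2(n+1).$$
The last inequality holds at $e=0$ and $e=n$, and hence between them by concavity.
\end{proof}

\begin{thm}\label{thm:mainone}
Suppose that $s=1$ and that $f$ is not Milnor equisingular. Then $r\leq3\delta_f$.
\end{thm}
\begin{proof}
If $r=1$, this is the theorem of L\^e and Massey, so let $r\geq2$. By the splitting lemma with parameter $t$, the germ $f$ is the sum of a non-degenerate quadratic form and a germ, in the remaining variables, whose restriction to $t=0$ has order at least $3$. Removing the quadratic form changes neither $r$ nor $\delta_f$. Preparing the germ preserves $r$ and does not increase $\delta_f$. So we may assume that $f$ is prepared with $d=3$.

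Let $r'':=r-r'$ be the number of branches of type $A_1$. If $r''>0$, write $A,B,C,g,c_l$ for the data of the level $n/2$. Since $j_{n/2}\geq n/2$, Lemmas \ref{lem:socle} and \ref{lem:artin} a) give
\begin{equation}\label{eq:nodes}
\frac n2\,(r''-g)\leq\sum_l l\,c_l\leq ng .
\end{equation}
Thus $r''\leq3q_{n/2}$ in all cases. If $q\geq1$ or $r'=0$, Propositions \ref{prop:nonnodal} and \ref{prop:periods} a) give
$$r\leq3q_{n/2}+6q\leq3\delta_f .$$

By (S0), the only case left is $q=0$, $r'=1$ and $r''>0$. Let $\nu_1$ be the branch not of type $A_1$, let $A'$ be the local ring of the whole reduced curve $\Sigma f$, and put $B':=A'/tA'$. The kernel of $A'\to A$ is free of rank one over $R$ and supported on $\nu_1$. So the kernel of $B'\to B$ is a line in $\fm$ which is killed by $\fm$.

The elements of $L_{n/2}$ are represented by functions in $\tV^{n/2}$, and these vanish on $\nu_1$ because $\alpha_1<n/2$. It follows that the preimage $C'\subseteq B'$ of $C$ is killed by $\fm$. It has codimension $g$. The map $C'\cap\fm^l\to C\cap\fm^l$ is onto for each $l$, and has a non-zero kernel for $l=1$. Since $\sum l\,c_l=\sum_{l\geq1}\dim(C\cap\fm^l)$, Lemma \ref{lem:artin} a), applied to $C'$, shows that the second inequality in \eqref{eq:nodes} is strict. Hence $r=r''+1\leq3g\leq3\delta_f$.
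\end{proof}

We now let $s\geq1$ be arbitrary.

\begin{thm}[Main Theorem]\label{thm:main}
If $f$ is not Milnor equisingular, then $\tilde b_{n-s}\leq\lambda^s_f-r/3$.
\end{thm}
\begin{proof}
Restrict $f$ to a generic linear subspace of codimension $s-1$. The restriction has a one-dimensional critical locus of multiplicity $r$, with the same transversal singularities. The multiplicity of $f$, the top L\^e number and $\tilde b_{n-s}$ are unchanged; see the proof of \cite[Theorem 5.3]{LM}. In particular $\delta_f$ is unchanged. It is positive, so the restriction is not Milnor equisingular. Apply Theorem \ref{thm:mainone}.
\end{proof}

\begin{cor}
If $\tilde b_{n-s}=\lambda^s_f-1$, then $r\leq3$. Moreover, at most one $s$-dimensional component has transversal type other than $A_1$, and such a component is smooth.
\end{cor}
\begin{proof}
The first assertion is Theorem \ref{thm:main}. After slicing and preparing $f$, Proposition \ref{prop:periods} a) gives $q=0$. By (S0), at most one of the $r$ branches is not of type $A_1$.
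\end{proof}

\begin{thm}\label{thm:large}
Let $\kappa:=n+1-s$ and $d:=\mult_\0f$. For every integer $m\geq1$,
$$
\delta_f\geq\sum_\nu\max\Big\{0,\,1-\frac{\kappa}{d\alpha_\nu}\Big\}\mult_\0\nu
\qquad\text{and}\qquad
(\kappa+m)\,\delta_f\geq mr-\binom{\kappa+m}{\kappa+1}.
$$
\end{thm}
\begin{proof}
Slice and prepare $f$, without removing squares; the number of variables $x_a$ is then $\kappa$. If $d\alpha>\kappa$, Lemmas \ref{lem:socle} and \ref{lem:artin} a) give
$$q_\alpha\geq r_\alpha\,\frac{j_\alpha}{\kappa+j_\alpha}\geq r_\alpha\Big(1-\frac\kappa{d\alpha}\Big).$$
Summing over the levels proves the first inequality. The second is Lemma \ref{lem:values} for the set of all levels.
\end{proof}

The two special cases in the introduction follow on taking $\alpha_\nu=\kappa/2$ and $m=\lceil r^{1/(\kappa+1)}\rceil$, respectively.

\section{Comments, Questions, and Counterexamples}

We begin with the sharpness of the constants.

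\begin{exm}
The Milnor fiber of $xyz$ is $(\C^*)^2$, so $\tilde b_1=2$, while $\lambda^1_f=r=3$. Adding squares and unused variables gives equality in Theorem \ref{thm:main} for all $n>s\geq1$.

More generally, let $f$ be a product of $d\geq3$ general linear forms on $\C^3$. Then $\lambda^1_f=r=\binom d2$ and $\tilde b_1=d-1$. So the bound $2\lambda^1_f/d$ is attained. As $\delta_f/r\to1$, the coefficient $1$ in the asymptotic bound is also optimal.
\end{exm}

L\^e and Massey asked whether $\delta_f$ must exceed the number of components of $\Sigma f$, and showed that it need not \cite[Question 6.3]{LM}. Theorem \ref{thm:main} shows that one third of the number of $s$-dimensional components is a lower bound, and that no larger fraction is. It is natural to try to weight the components by their Milnor numbers.

\begin{ques}
Is there an $\varepsilon>0$ such that $\delta_f\geq\varepsilon\lambda^s_f$ whenever $f$ is not Milnor equisingular?
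\end{ques}

The answer is no, already in four variables.

\begin{exm}
Let $f:=xyz+x^p+y^p+z^3+tz^2$, with $p\geq5$. The slice $t=0$ has type $T_{p,p,3}$ and Milnor number $2p+2$. For $t\neq0$, the origin has type $T_{p,p,2}$ and Milnor number $2p+1$. The remaining critical point of the slice is $(0,0,-2t/3)$, which is not on $V(f)$. So $\Sigma f$ is the $t$-axis, $\lambda^1_f=2p+1$, and the polar curve is a line on which $\partial f/\partial t=z^2$ has order $\lambda^0=2$. Since $\tilde b_3-\tilde b_2=\lambda^0-\lambda^1_f$, we get $\delta_f\leq2$ for every $p$.
\end{exm}

Our proofs use Hodge theory, and so concern only ranks. For $s=1$, the theorem of L\^e and Massey also holds over $\Z/p\Z$. We leave the following open.

\begin{ques}
Does Theorem \ref{thm:main} hold with coefficients in $\Z/p\Z$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{acampo} N. A'Campo, Le nombre de Lefschetz d'une monodromie, \emph{Indag. Math.} 35 (1973), 113--118.

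\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of Differentiable Maps II}, Birkh\"auser, 1988.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{DSa} A. Dimca and M. Saito, Koszul complexes and spectra of projective hypersurfaces with isolated singularities, arXiv:1212.1081.

\bibitem{DSt} A. Dimca and G. Sticlaru, Koszul complexes and pole order filtrations, arXiv:1108.3976.

\bibitem{kloosterman} R. Kloosterman, Maximal families of nodal varieties with defect, \emph{Math. Z.} 300 (2022).

\bibitem{LM} L\^e D. T. and D. B. Massey, Hypersurface singularities and Milnor equisingularity, arXiv:math/0504380.

\bibitem{lecycles} D. B. Massey, \emph{L\^e Cycles and Hypersurface Singularities}, Lecture Notes in Math. 1615, Springer, 1995.

\bibitem{traces} D. B. Massey, L\^e modules and traces, arXiv:math/0410258.

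\bibitem{small} D. B. Massey, L\^e modules and hypersurfaces with one-dimensional singular sets, arXiv:2512.23058.

\bibitem{MPT} L. Maxim, L. P\u aunescu and M. Tib\u ar, The vanishing cohomology of non-isolated hypersurface singularities, arXiv:2007.07064.

\bibitem{MSS} L. Maxim, M. Saito and J. Sch\"urmann, Thom--Sebastiani theorems for filtered $\cD$-modules and for multiplier ideals, arXiv:1610.07295.

\bibitem{MHP} M. Saito, Modules de Hodge polarisables, \emph{Publ. RIMS} 24 (1988), 849--995.

\bibitem{MHM} M. Saito, Mixed Hodge modules, \emph{Publ. RIMS} 26 (1990), 221--333.

\bibitem{micro} M. Saito, On microlocal $b$-function, \emph{Bull. Soc. Math. France} 122 (1994), 163--184.

\bibitem{SS} J. Scherk and J. H. M. Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre, \emph{Math. Ann.} 271 (1985), 641--665.

\bibitem{SY} C. Schnell and R. Yang, Higher multiplier ideals, arXiv:2309.16763.

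\bibitem{siersma} D. Siersma, Variation mappings on singularities with a $1$-dimensional critical locus, \emph{Topology} 30 (1991), 445--469.

\bibitem{vanstraten} D. van Straten, On the Betti numbers of the Milnor fibre of a certain class of hypersurface singularities, in Lecture Notes in Math. 1273, Springer, 1987, 203--220.

\end{thebibliography}
\end{document}
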